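\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\rw}{\mathsf{RW}}
\newcommand{\ep}{\varepsilon}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\newcommand{\Ind}[1]{\mathbf 1\{#1\}}

\begin{document}

\title[Scaling limits of biased walk on multi-type trees]{The scaling limits of critically biased random walk\\ on multi-type Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17, 60K37; Secondary 60J80, 60G52}
\keywords{Multi-type Galton--Watson tree, biased random walk, stable height process, domain of attraction, random environment.}

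\begin{abstract}
Let $X$ be the $\rho$-biased random walk on a multi-type Galton--Watson tree whose mean matrix is irreducible with Perron--Frobenius eigenvalue $\rho>1$. Dembo and Sun proved a quenched CLT for $|X|$ when the offspring laws have a moment of order greater than four. With no moment assumption, we determine exactly when $|X_{\flr{nt}}|$ has a non-trivial functional limit under some normalization. This happens if and only if the truncated second moment of one weighted offspring count varies regularly with index $2-\alpha$, where $\alpha\in(1,2]$. The limit, quenched and annealed, is then the $\alpha$-stable height process, and the normalization is explicit. In particular the diffusive CLT holds if and only if the offspring laws have finite variance. We also obtain a necessary and sufficient condition for walks with random environment on these trees. Finally, given any moment of order greater than one, the height at an independent exponential time has an exponential limit law, whether or not a functional limit exists.
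\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

On a tree $\T$ with root $o$, the $\lambda$-biased random walk $\rw_\lambda$ starts at $X_0=o$ and repeatedly jumps to a neighbor of its position, giving weight $\lambda$ to the parent (if there is one) and weight $1$ to each child. On a supercritical Galton--Watson tree with growth rate $\rho$, recurrence sets in at $\lambda=\rho$ \cite{Ly}. This paper concerns the distance $|X_t|$ from the root at this critical bias.

For single-type trees with exponential moments, Peres--Zeitouni \cite{PZ} proved that $|X_{\flr{nt}}|/\sqrt n$ converges, on almost every tree, to a multiple of reflected Brownian motion. Dembo--Sun \cite{DS} extended this to positive regular multi-type trees having a moment of order $p>4$. They asked whether $p\ge2$ suffices, and whether a limit law holds when $p<2$. The later results we know of are sufficient conditions for trees with a single type. A\"id\'ekon--de Raph\'elis \cite{AR} treated finite variance, and showed that the range of the walk converges as well. They also covered diffusive random environments, improving on Faraud \cite{Fa}. Stable height processes were obtained as limits by de Raph\'elis \cite{dR} for subdiffusive non-lattice random environments, and by Qian--Xiao \cite{QX} for $\rw_\rho$ when the offspring law has a regularly varying tail.

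Here we find a condition which is necessary as well as sufficient, for every irreducible supercritical tree with finitely many types. To our knowledge the necessity is new already for one type, and for several types the sufficiency is new beyond the range of \cite{DS}.

The model is the following. Each vertex $v$ has a type $\chi_v$ in a finite set $\Q$, and independently produces a finite list of typed children whose law depends only on $\chi_v$. Leaves are allowed. Let $A(a,b)$ be the mean number of type $b$ children of a type $a$ vertex. We suppose that $A$ is finite and irreducible, with Perron--Frobenius eigenvalue $\rho>1$, and normalize its left and right eigenvectors $g,u$ by
\begin{equation}\label{e:norm}
\sum_a g_a=\sum_a g_au_a=1 .
\end{equation}
Let $\P^a$ be the joint law of the tree and the walk when $\chi_o=a$, let $\P=\sum_ag_a\P^a$, and let $\P^*$ be $\P$ conditioned on $\T$ being infinite. The law of the walk given the tree is $\P_\T$. (Since $\P^a\le\P/g_a$, and our annealed statements come from quenched ones, the law chosen for $\chi_o$ is immaterial.) Define
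\[
\xi=\sum_{|v|=1}u_{\chi_v},\qquad V(y)=\E[\xi^2;\,\xi\le y].
\]

\subsection{Limit theorems}

Processes take values in the Skorokhod space $D[0,\infty)$. We say that the walk \emph{has a scaling limit} under a given law if, for some constants $b_n>0$, the processes $(|X_{\flr{nt}}|/b_n)_{t\ge0}$ converge in law to a process which is not a.s.\ identically zero. Under $\P_\T$, both $b_n$ and the limit may depend on $\T$.

For $\alpha\in(1,2]$ let $\mathcal L^\alpha$ be the spectrally positive L\'evy process with $\E\exp(-x\mathcal L^\alpha_t)=\exp(tx^\alpha)$, and let $H^\alpha$ be its height process \cite{DLG}. It is continuous and self-similar with index $1-1/\alpha$, and $H^2$ is $\sqrt2$ times a standard reflected Brownian motion. The real tree coded by $H^\alpha|_{[0,1]}$ is the quotient of $[0,1]$ under the pseudometric $H^\alpha_s+H^\alpha_t-2\min_{[s,t]}H^\alpha$.

\begin{thm}\label{t:main}
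Let $A$ be irreducible with $\rho>1$, and let $X\sim\rw_\rho$. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is regularly varying at infinity with index $2-\alpha$, for some $\alpha\in(1,2]$.
\item[(ii)] The walk has a scaling limit under $\P^*$.
\item[(iii)] The set of $\T$ for which the walk has a scaling limit under $\P_\T$ is not $\P^*$-null.
\end{enumerate}
When they hold, then under $\P^*$, and under $\P_\T$ for $\P^*$-a.e.\ $\T$,
\begin{equation}\label{e:main}
\big(|X_{\flr{nt}}|/a_n\big)_{t\ge0}\Longrightarrow H^\alpha .
\end{equation}
Jointly with this, the range $\{X_0,\dots,X_n\}$, with graph distance divided by $a_n$, converges in the pointed Gromov--Hausdorff sense to the real tree coded by $H^\alpha|_{[0,1]}$. If $\E\xi^2<\infty$, then $\alpha=2$ and one can take
\begin{equation}\label{e:sigma}
a_n=\sigma\sqrt{n/2},\qquad
\sigma^2=\rho(\rho-1)\Big/\E\sum_{|v|=|w|=1,\,v\ne w}u_{\chi_v}u_{\chi_w}.
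\end{equation}
If $\E\xi^2=\infty$, then with $y_n\to\infty$ such that $nV(y_n)\sim y_n^2$ one can take
\begin{equation}\label{e:an.stable}
a_n=\frac{\rho-1}{2}\bigg(\frac{2\rho}{(\rho-1)\Gamma(\alpha-1)\Gamma(3-\alpha)}\bigg)^{1/\alpha}\frac n{y_n}.
\end{equation}
\end{thm}

Condition (i) says that $\xi$ is in the domain of attraction of an $\alpha$-stable law under the mixture $\P$. The offspring laws of the individual types need not be regular.

\begin{cor}\label{c:clt}
In the setting of Thm.~\ref{t:main}, the walk has a scaling limit with $b_n=\sqrt n$ if and only if all the offspring laws have finite variance. In that case $|X_{\flr{nt}}|/(\sigma\sqrt n)$ converges to standard reflected Brownian motion. Reflected Brownian motion is the limit under some normalization if and only if $V$ is slowly varying. These statements hold in both the quenched and the annealed sense.
\end{cor}

\subsection{Random environment}\label{ss:re}

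We deduce Thm.~\ref{t:main} from a result for the weighted model of \cite[\S1.2]{DS}. Now each child $v$ is born with a type and a weight $\omega_v\in(0,\infty)$, and the joint law of the finite list of children depends only on the type of the parent. The walk gives weight $\omega_w$ to each child $w$ and weight $1$ to the parent; the bias has been absorbed in the weights. Put
\[
M_\gamma(a,b)=\E^a\sum_{|v|=1}\omega_v^\gamma\,\Ind{\chi_v=b},\qquad
S=\sum_{|v|=1}\omega_v,\qquad C_v=\prod_{o<w\le v}\omega_w,
\]
where $w\le v$ means that $w$ lies on the path from $o$ to $v$. We use the following assumptions.
\begin{enumerate}
\item[(H1)] $M_1$ is finite and irreducible, with Perron--Frobenius eigenvalue $1$.
\item[(H2)] For some $p>1$, $M_p$ is finite with Perron--Frobenius eigenvalue less than $1$.
\item[(H3)] For some $p>1$, $\E^aS^p<\infty$ for all $a\in\Q$.
\end{enumerate}
The eigenvalue of $M_\gamma$ is log-convex in $\gamma$, so (H1) and (H2) make the tree supercritical. The walk $\rw_\rho$ is the case $\omega_v\equiv1/\rho$, for which (H1) and (H2) hold automatically. In general $g,u$ denote the eigenvectors of $M_1$, normalized by \eqref{e:norm}, and $\P,\P^*$ are defined as before.

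The criterion involves two random variables. The first is the limit $W$ of the non-negative martingale $\mathfrak W_j=\sum_{|v|=j}C_vu_{\chi_v}$. The second is the resistance of an infinite ray of ancestors of the root. To define it, start from $\hat\chi_0=\chi_o$ and run, conditionally independently of $\T$, the Markov chain
\[
\P(\hat\chi_{i+1}=a,\ \hat\omega_{i+1}\in\cdot\mid\hat\chi_i=b)
=\frac{g_a}{g_b}\,\E^a\sum_{|v|=1}\omega_v\Ind{\chi_v=b,\ \omega_v\in\cdot}.
\]
Let $R=1+\sum_{j\ge1}\hat\omega_1\cdots\hat\omega_j$. For $\rw_\rho$ this is the constant $\rho/(\rho-1)$. Under (H1)--(H3) we shall see that $R<\infty$ a.s.\ and $\E W=1$. Hence
\begin{equation}\label{e:psi}
\psi(x)=\E\bigg[\frac{x^2W^2}{(1+(R-1)xW)(1+RxW)}\bigg]
\end{equation}
is continuous and strictly increasing, with $0\le\psi(x)\le x$. For large $n$ we set
\begin{equation}\label{e:an}
a_n=\frac n2\,\psi^{-1}\Big(\frac2n\Big).
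\end{equation}

\begin{thm}\label{t:re}
Assume \textup{(H1)} and \textup{(H2)}. Then each of the statements \textup{(ii)} and \textup{(iii)} of Thm.~\ref{t:main} is equivalent to
\begin{enumerate}
\item[(i$'$)] \textup{(H3)} holds and $\psi$ is regularly varying at $0$.
\end{enumerate}
In this case the index $\alpha$ of $\psi$ lies in $(1,2]$, and \eqref{e:main} holds with $a_n$ as in \eqref{e:an}, quenched and annealed, jointly with the convergence of the range. Under $\P^*$, and under $\P_\T$ for $\P^*$-a.e.\ $\T$, every sequence $b_n$ giving a scaling limit is asymptotic to a constant multiple of $a_n$.
\end{thm}

When $\psi$ is not regularly varying, $a_n$ is still the exact scale of the walk:

\begin{thm}\label{t:exp}
Assume \textup{(H1)--(H3)}, and let $\zeta$ be a standard exponential variable independent of everything else. Under $\P^*$, and under $\P_\T$ for $\P^*$-a.e.\ $\T$, the variables $|X_{\flr{n\zeta}}|/a_n$ converge in law to a standard exponential variable.
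\end{thm}

\begin{cor}\label{c:re}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item[(a)] The walk has a scaling limit with $b_n=\sqrt n$ (quenched or annealed) if and only if $\E S^2<\infty$ and $M_2$ has Perron--Frobenius eigenvalue less than $1$. In that case $\E W^2<\infty$, and $|X_{\flr{nt}}|\sqrt{\E W^2/n}$ converges to standard reflected Brownian motion.
\item[(b)] Assume also \textup{(H3)}. If $\E[W^2;W\le y]$ is slowly varying, then \textup{(i$'$)} holds with $\psi(x)\sim x^2\,\E[W^2;W\le1/x]$. If instead $\P^a(W>y)\sim c_ay^{-\alpha}$ for all $a$, with $\alpha\in(1,2)$ and $c_a>0$, then \textup{(i$'$)} holds with
\[
\psi(x)\sim\alpha\,\Gamma(\alpha-1)\Gamma(2-\alpha)\sum_ag_ac_a\,\E^a\big[R^{\alpha-1}-(R-1)^{\alpha-1}\big]\,x^\alpha .
\]
\end{enumerate}
\end{cor}

Part (a) settles, for any finite number of types, the question in \cite{DS} on the extent of the diffusive regime in random environment. For one type, the tail assumptions in (b) follow from those of \cite{dR} by \cite[Thm.~2.2]{Liu}. So for finite offspring numbers we recover the theorem of \cite{dR}, and we express its scaling constant, which is left implicit there, through the tail constant of $W$.

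\subsection*{Outline of the paper}
\begin{itemize}
\item In \S\ref{s:laplace} we find the exact asymptotics of the Laplace transform of the length of an excursion. The recursion used, and its approximate linearity, were studied for one type by Hu--Shi \cite{HS} and Hu \cite{Hu}. The main new ingredient is Lem.~\ref{l:D}, which identifies the nonlinear term with no assumption of regular variation.
\item In \S\ref{s:forest} we prove the limit theorems for a sequence of independent excursions. We use the critical Galton--Watson tree of once-entered vertices introduced in \cite{AR}, which builds on \cite{Mi,dR0}. The tail of its offspring law is the principal difficulty in \cite{dR,QX}. Here the required information is read off from \S\ref{s:laplace}.
\item In \S\ref{s:quenched} we return to a single tree. As in \cite{PZ,DS,AR} we discard the time spent near the root, and we use the two-walk variance argument of \cite{BS}.
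\item In \S\ref{s:nec} we prove necessity, completing the proof of Thm.~\ref{t:re}.
\item In \S\ref{s:appx} we prove the basic properties of $W$, evaluate $\psi$, and deduce Thm.~\ref{t:main} and the corollaries.
\end{itemize}

\subsection*{Open problems}
\begin{enumerate}
\item When (H3) fails, $\rw_\rho$ has no functional limit. When does $|X_n|$ alone have a limit law?
\item What are the scaling limits when the mean matrix is reducible, or when $\Q$ is infinite?
\end{enumerate}

\section{The length of an excursion}\label{s:laplace}

Give the root a parent $o_*$, with $|o_*|=-1$. Let $\tilde X$ be the walk started at $o$ which treats $o$ like any other vertex and always jumps from $o_*$ to $o$. On an infinite tree, erasing the loops $o\to o_*\to o$ from $\tilde X$ gives $X$. The edge from $v$ to its parent has conductance $C_v$, with $C_o=1$. Under (H1) the martingale $\mathfrak W_j$ converges, so
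\begin{equation}\label{e:levels}
\sup_j\sum_{|v|=j}C_v<\infty\quad\text{a.s.},
\end{equation}
and $\tilde X$ is recurrent by the Nash-Williams criterion. Let $\tau$ be one plus the hitting time of $o_*$. We call $(\tilde X_t)_{0\le t<\tau}$ an \emph{excursion}, and $\tau$ its length.

Let $\T^{(v)}$ be the subtree of descendants of $v$, rooted at $v$ and without the weight $\omega_v$. For a function $U$ of the tree write $U_v=U(\T^{(v)})$. Positive finite constants $c,C$ may change from line to line. We have $\E^a|U|\le C\,\E|U|$, and $gM_1=g$ gives
\begin{equation}\label{e:stat}
\E\sum_{|v|=j}C_vU_v=\E U .
\end{equation}

From here to the end of \S\ref{s:quenched} we assume (H1)--(H3). By log-convexity we can fix a single $p\in(1,2]$ which serves in both (H2) and (H3). Let $r<1$ be the eigenvalue of $M_p$, so that $\E\sum_{|v|=j}C_v^p\le Cr^j$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum z_i|^p\le2\sum\E|z_i|^p$ for independent centered $z_i$. Applied conditionally on the first $j$ levels, it gives
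\begin{equation}\label{e:vbe}
\E\Big|\sum_{|v|=j}C_v\big(U_v-\E^{\chi_v}U\big)\Big|^p\le Cr^j\,\E|U|^p .
\end{equation}
The following standard consequence is proved in \S\ref{ss:W}.

\begin{lem}\label{l:W}
We have $\E W^p<\infty$, $\E^aW=u_a$ and $W=\sum_{|v|=1}\omega_vW_v$. Further $W>0$, $\P^*$-a.s.
\end{lem}

For $\theta>0$ let
\[
\beta=\beta(\theta)=1-\E_\T e^{-\theta\tau},\qquad\ep=\ep(\theta)=\E\beta(\theta).
\]
In this section we prove the following.

\begin{ppn}\label{p:laplace}
As $\theta\downarrow0$:
\begin{enumerate}
\item[(a)] $\E^a\beta=u_a\ep+O(\theta)$ and $\E|\beta-\ep W|=O(\theta\log(1/\theta))$;
\item[(b)] $c\,\theta^{1/p}\le\ep\le C\theta^{1/2}$;
\item[(c)] $\ep(\theta)\sim\psi^{-1}(2\theta)$;
\item[(d)] $\liminf\theta^{-1/p}\beta(\theta)>0$, $\P^*$-a.s.
\end{enumerate}
\end{ppn}

By (b) and (c), if $\psi$ is regularly varying then its index lies in $[p,2]$. In any case
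\begin{equation}\label{e:an.ep}
a_n\sim n\,\ep(1/n)/2\ge c\,n^{1-1/p}.
\end{equation}

\subsection{Linearization}

Put $\vartheta=1-e^{-2\theta}\sim2\theta$ and $B=\sum_{|v|=1}\omega_v\beta_v$. The length $\tau$ is $2$ plus the lengths of a geometric number of excursions into the subtrees of the children. Summing the geometric series gives $1-\beta=e^{-2\theta}/(1+B)$, that is,
\begin{equation}\label{e:rec}
\beta=\frac{B+\vartheta}{1+B}.
\end{equation}

\begin{proof}[Proof of Propn.~\ref{p:laplace} \textup{(a)}]
Let $\delta=B-\beta=(B^2-\vartheta)/(1+B)$. By \eqref{e:stat} we have $\E B=\ep$, so $\E\delta=0$. Therefore
\begin{equation}\label{e:delta}
\E\frac{B^2}{1+B}\le\vartheta,\qquad\E|\delta|\le2\vartheta .
\end{equation}
The vector $m=(\E^a\beta)_a$ satisfies $(M_1-I)(m-\ep u)=(\E^a\delta)_a=O(\theta)$, and $m-\ep u$ is orthogonal to $g$. The kernel of $M_1-I$ is spanned by $u$, so $M_1-I$ is injective on $g^\perp$. This proves the first estimate.

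Iterating the relations $\beta=B-\delta$ and $W=\sum_{|v|=1}\omega_vW_v$, we find for $U=\beta-\ep W$ that
\[
U=\sum_{|v|=j}C_vU_v-\sum_{|v|<j}C_v\delta_v .
\]
Here $\E|U|^p\le C$ and $\E^aU=O(\theta)$. So \eqref{e:stat}, \eqref{e:vbe} and \eqref{e:delta} give $\E|U|\le C(r^{j/p}+j\theta)$ for $j\ge1$. Take $j$ to be a large multiple of $\log(1/\theta)$.
\end{proof}

\subsection{The nonlinear term}\label{ss:D}

The equation $\E\delta=0$ gives $\E[B^2/(1+B)]\sim2\theta$. One cannot simply replace $B$ by $\ep W$ here, since the error in (a) is not $o(\theta)$. We therefore pass to a functional whose Lipschitz constant is small near zero.

By the definition of the ancestral chain, $\E(\hat\omega_1\cdots\hat\omega_j)^{p-1}=\sum_{a,b}g_aM_p^j(a,b)\le Cr^j$. As $p-1\le1$, it follows that $\E R^{p-1}<\infty$. Conditioning on the first step of the chain shows that, for $F\ge0$,
\begin{equation}\label{e:R}
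\E\sum_{|v|=1}\omega_vF\big(\T^{(v)},1+\omega_vR\big)=\E F(\T,R).
\end{equation}
For $s,y\ge0$ let $k_s(y)=y/(1+sy)$. For a finite non-negative vector $(y_v)$, and for an integrable function $U\ge0$ of the tree, define
\[
\Delta\big((y_v)\big)=\sum_vk_R(y_v)-k_R\Big(\sum_vy_v\Big),\qquad
\D(U)=\E\,\Delta\big((\omega_vU_v)_{|v|=1}\big).
\]

\begin{lem}\label{l:D}
We have $\D(xW)=\psi(x)$ for all $x\ge0$, and $\D(\beta)\sim2\theta$ as $\theta\downarrow0$. For all integrable $U,U'\ge0$,
\begin{equation}\label{e:lip}
|\D(U)-\D(U')|\le C\,\E|U-U'|\,\big(\E U+\E U'\big)^{p-1}.
\end{equation}
\end{lem}

\begin{proof}
Since $k_R(\omega y)=\omega k_{\omega R}(y)$, the identity \eqref{e:R} gives
\[
\D(U)=\E\Big[k_{R-1}(U)-k_R\Big(\sum_{|v|=1}\omega_vU_v\Big)\Big].
\]
For $U=xW$ this is $\E[k_{R-1}(xW)-k_R(xW)]=\psi(x)$. For $U=\beta$ we use $k_R(B)=k_{R-1}(B/(1+B))$ and \eqref{e:rec} to obtain
\[
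\D(\beta)=\vartheta\,\E\frac1{(1+(R-1)\beta)(1+RB)}.
\]
By recurrence $\beta$ and $B$ tend to $0$ a.s.\ as $\theta\downarrow0$, so $\D(\beta)\sim\vartheta\sim2\theta$.

The function $k_R'$ is decreasing, takes values in $[0,1]$, and is $2R$-Lipschitz. With $z_v=\sum_{w\ne v}y_w$ we thus have
\begin{equation}\label{e:deriv}
0\le\frac{\partial\Delta}{\partial y_v}=k_R'(y_v)-k_R'(y_v+z_v)\le\min(1,2Rz_v)\le(2Rz_v)^{p-1}.
\end{equation}
Integrating along a segment,
\[
|\D(U)-\D(U')|\le\E\sum_{|v|=1}\omega_v|U_v-U'_v|\Big(2R\sum_{|w|=1,\,w\ne v}\omega_w(U_w+U'_w)\Big)^{p-1}.
\]
Given $R$ and the first level of the tree, the two factors of each summand are independent. By Jensen's inequality the right-hand side is at most $C\,\E|U-U'|\,(\E U+\E U')^{p-1}\,\E[R^{p-1}S^p]$. The last expectation is finite because $R$ and $S$ are independent given $\chi_o$.
\end{proof}

\begin{proof}[Proof of Propn.~\ref{p:laplace} \textup{(b)--(d)}]
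Jensen's inequality in \eqref{e:delta} gives $\ep^2/(1+\ep)\le\vartheta$. Taking $U=\beta$ and $U'=0$ in \eqref{e:lip} gives $\theta\le C\ep^p$. This proves (b).

Now take $U'=\ep W$. By (a) and (b),
\[
|\D(\beta)-\psi(\ep)|\le C\theta\log(1/\theta)\,\theta^{(p-1)/2}=o(\theta),
\]
so $\psi(\ep(\theta))\sim2\theta$. Hence for fixed $\eta\in(0,1)$ and small $\theta$, the number $\psi^{-1}(2\theta)$ lies between $\ep((1-\eta)\theta)$ and $\ep((1+\eta)\theta)$. Since $\ep$ is concave with $\ep(0)=0$, it lies between $(1-\eta)\ep(\theta)$ and $(1+\eta)\ep(\theta)$. This proves (c).

Finally, $\E|\beta/\ep-W|\le C\theta^{1-1/p}\log(1/\theta)$ is summable along $\theta=2^{-i}$, so $\beta/\ep\to W$ a.s.\ along this sequence. Part (d) follows from (b), Lem.~\ref{l:W} and the monotonicity of $\beta$.
\end{proof}

\section{Limit theorems for independent excursions}\label{s:forest}

Fix a type $a_0$. Take i.i.d.\ copies of the sequence $(|\tilde X_t|)_{0\le t<\tau}$ under $\P^{a_0}$, each on its own tree, and let $(Z_t)_{t\ge0}$ be their concatenation. In this section we prove:

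\begin{ppn}\label{p:forest}
\textup{(a)} $Z_{\flr{n\zeta}}/a_n$ converges in law to a standard exponential variable.

\textup{(b)} If $\psi$ is regularly varying with index $\alpha$, then $(Z_{\flr{nt}}/a_n)_{t\ge0}\Longrightarrow H^\alpha$.
\end{ppn}

The regeneration structure is set up in \S\ref{ss:regen}, and the proposition is proved in \S\ref{ss:forest}.

\subsection{Regeneration vertices}\label{ss:regen}

Construct $\tilde X$ by placing at each vertex a stack of i.i.d.\ instructions, the $i$-th of which is followed at the $i$-th visit. The \emph{data} of a vertex are its list of children and its stack. Run $k$ excursions, and let $N_v$ be the number of jumps to $v$ from its parent, with $N_o=k$. We write $\P^a_k$ to display $k$.

If $w$ is a child of $v$, then $N_w$ counts the instructions ``go to $w$'' which precede the $N_v$-th instruction ``go to the parent'' in the stack of $v$. Given $\T$ and $N_v$, it is a sum of $N_v$ independent geometric variables on $\{0,1,\dots\}$ with mean $\omega_w$. In particular $\E_\T N_v=kC_v$. Moreover $(\chi_v,N_v)$ is determined by the data of the strict ancestors of $v$, and under $\P^a_k$ these pairs form a multi-type branching process.

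Call $v$ a \emph{regeneration vertex} if $(\chi_v,N_v)=(a_0,1)$. The walk then makes exactly one excursion in $\T^{(v)}$. Let $I_v$ be the time interval it occupies, from the arrival at $v$ to the return to the parent of $v$, both included. For $\ell\ge1$ let $\Lambda_\ell$ be the set of regeneration vertices at levels $\ge\ell$ which have no strict ancestor with these two properties. We shall use the following branching property.
\begin{enumerate}
\item[(BP)] The data outside $\bigcup_{v\in\Lambda_\ell}\T^{(v)}$ determine $\Lambda_\ell$, the order in which its vertices are visited, and the trajectory with the intervals $I_v$, $v\in\Lambda_\ell$, removed. Given these data, the subtrees $\T^{(v)}$, $v\in\Lambda_\ell$, with their excursions, are independent with law $\P^{a_0}_1$.
\end{enumerate}
To see this, reveal the data level by level, omitting the vertices of $\Lambda_\ell$ and their descendants. Whether a vertex belongs to $\Lambda_\ell$ is known before its own data are needed.

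Under $\P^{a_0}_1$ the root is a regeneration vertex, and we set
\[
L=|\Lambda_1|,\qquad D=\tau-\sum_{v\in\Lambda_1}|I_v| .
\]
Say that $v$ is an \emph{$\ell$-gap} if $N_v\ge1$, $|v|\ge\ell$, and no $w\le v$ with $|w|>|v|-\ell$ is a regeneration vertex.

Consider the Markov chain $(\Xi_j)$ on $\Q\times\{1,2,\dots\}$, with law $\hat\P$, whose kernel is
\[
\hat P\big((a,k),(b,m)\big)=\frac{m\,u_b}{k\,u_a}\,\E^a_k\sum_{|v|=1}\Ind{\chi_v=b,\ N_v=m}.
\]
It is irreducible. Its first coordinate is a Markov chain with kernel $M_1(a,b)u_b/u_a$ and stationary law $(g_au_a)_a$. Writing $v_i$ for the ancestor of $v$ at level $i$, induction on $j$ gives the many-to-one formula
\begin{equation}\label{e:m21}
\E^a_k\sum_{|v|=j}N_vu_{\chi_v}F\big((\chi_{v_i},N_{v_i})_{i\le j}\big)=k\,u_a\,\hat\E_{(a,k)}F\big((\Xi_i)_{i\le j}\big).
\end{equation}
Let $J=\min\{j\ge1:\Xi_j=(a_0,1)\}$ and $\mu=\hat\E_{(a_0,1)}J$.

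\begin{lem}\label{l:spine}
\textup{(a)} $\hat\P_{(a,k)}(J>j)\le Ck^{p-1}e^{-cj}$.

\textup{(b)} The $\P^a_k$-probability that there is an $\ell$-gap at some level $\le m$ is at most $Ck^2me^{-c\ell}$.

\textup{(c)} $\E L=1$, $\P(L=0)>0$ and $\E D=2u_{a_0}\mu$.
\end{lem}

\begin{proof}
(a) Let $\tilde u$ be a positive right eigenvector of $M_p$ and put $\Phi(a,k)=k^{p-1}\tilde u_a/u_a$. For $|v|=1$ we have $\E_\T N_v=k\omega_v$ and $\E_\T N_v^2=k\omega_v(1+(k+1)\omega_v)$. Jensen's inequality for the size-biased law of $N_v$ gives
\[
\E_\T N_v^p\le k\omega_v\big(1+(k+1)\omega_v\big)^{p-1}\le k\omega_v+k\omega_v^p+k^p\omega_v^p .
\]
Hence
\begin{equation}\label{e:drift}
\hat P\Phi(a,k)=\frac1{ku_a}\,\E^a_k\sum_{|v|=1}N_v^p\tilde u_{\chi_v}\le r\,\Phi(a,k)+C .
\end{equation}
The sublevel sets of $\Phi$ are finite. For an irreducible chain, such a geometric drift condition implies that the hitting time $J$ of a fixed state satisfies $\hat\E_xe^{cJ}\le C\Phi(x)$ for some $c>0$ \cite[Thm.~15.2.6]{MT}.

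(b) By \eqref{e:drift}, $\sup_i\hat\E_{(a,k)}\Phi(\Xi_i)\le Ck$. By \eqref{e:m21}, the Markov property at time $j-\ell$, and (a), the expected number of $\ell$-gaps at level $j$ is at most $Ck^2e^{-c\ell}$.

(c) By \eqref{e:m21}, $\E L=\hat\P_{(a_0,1)}(J<\infty)=1$. If the first step is to $o_*$ then $L=0$. Since $|I_v|=2\sum_{w\ge v}N_w$, we have $D=2\sum N_w$, summed over those $w$ for which no regeneration vertex $v$ has $o<v\le w$. Let $\Xi'_j$ be the first coordinate of $\Xi_j$. By \eqref{e:m21} and the cycle formula for the stationary law,
\[
\E D=2u_{a_0}\,\hat\E_{(a_0,1)}\sum_{j<J}\frac1{u_{\Xi'_j}}=2u_{a_0}\,\mu\sum_a\frac{g_au_a}{u_a}=2u_{a_0}\mu.\qedhere
\]
\end{proof}

\subsection{Proof of the limit theorems}\label{ss:forest}

Consider all the regeneration vertices of the excursions which make up $Z$. Join each one which is not a root to its nearest strict ancestor that is a regeneration vertex. By (BP) this produces a critical Galton--Watson forest with offspring variable $L$. The intervals $I_v$ are nested according to its genealogy, so the order $v(0),v(1),\dots$ of first visits is the depth-first order.

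The \emph{block} of $v$ is $I_v$ minus the intervals of its children in the forest. The blocks partition the time axis. Let $L_j$, $D_j$ and $G_j$ be the number of children, the size of the block, and the generation of $v(j)$ in the forest. The pairs $(L_j,D_j)$ are i.i.d.\ copies of $(L,D)$. Put $\Gamma_t=G_j$ when $t$ is in the block of $v(j)$. From now on
\[
\ell=\ell(n)=\lceil(\log n)^2\rceil ,
\]
which is $o(a_n)$ by \eqref{e:an.ep}.

\begin{lem}\label{l:height}
For each $\eta>0$, with probability tending to one, $|Z_t-\mu\Gamma_t|\le\eta\Gamma_t+2\ell$ for all $t\le n^2$.
\end{lem}

\begin{proof}
Only the first $n^2$ excursions, and levels up to $n^2$, are involved. By Lem.~\ref{l:spine}~(b) we may assume that there is no $\ell$-gap in this region. Then $|Z_t-|v||\le\ell$ whenever $t\le n^2$ is in the block of $v$.

By \eqref{e:m21}, the expected number of regeneration vertices $v$ of one excursion which have generation $j$ and satisfy $||v|-\mu j|>\eta j+\ell$ equals
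\[
\hat\P\big(|J_1+\dots+J_j-\mu j|>\eta j+\ell\big),
\]
where the $J_i$ are i.i.d.\ return times to $(a_0,1)$. By Lem.~\ref{l:spine}~(a) there is $c>0$ with $\hat\E e^{\pm c(J_1-\mu)}\le e^{c\eta}$, so this is at most $2e^{-c\ell}$. Sum over $j\le n^2$ and over the excursions.
\end{proof}

It therefore suffices to prove Propn.~\ref{p:forest} with $\mu\Gamma$ in place of $Z$. Let $\gamma=\gamma(\theta)=1-\E^{a_0}e^{-\theta\tau}$. By Propn.~\ref{p:laplace} we have $\gamma\sim u_{a_0}\ep$. Hence, by Lem.~\ref{l:spine}~(c) and \eqref{e:an.ep},
\begin{equation}\label{e:gamma}
\frac{n\,\gamma(1/n)}{\E D}\sim\frac{a_n}\mu .
\end{equation}

\begin{proof}[Proof of Propn.~\ref{p:forest} \textup{(a)}]
Let $\theta=1/n$, so that $\P(\flr{n\zeta}=t)=(1-e^{-\theta})e^{-\theta t}$. Put
\[
w_h=\E^{a_0}\sum_{t<\tau}e^{-\theta t}\,\Ind{\Gamma_t=h}.
\]
By (BP), $w_{h+1}=w_h\,\E^{a_0}\sum_{v\in\Lambda_1}e^{-\theta\min I_v}$. Summing over the successive excursions gives $\P(\Gamma_{\flr{n\zeta}}=h)=(1-e^{-\theta})w_h/\gamma$. So $\Gamma_{\flr{n\zeta}}$ is exactly geometric, with success probability $(1-e^{-\theta})w_0/\gamma$. By monotone convergence $w_0\to\E D$. By \eqref{e:gamma} the success probability is asymptotic to $\mu/a_n$, which tends to $0$, and the claim follows.
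\end{proof}

For (b) we use the following theorem of Duquesne--Le Gall \cite[Thms.~2.1.1 and 2.3.2]{DLG}. For a critical non-degenerate Galton--Watson forest, $\alpha\in(1,2]$ and $d_m\to\infty$,
\begin{equation}\label{e:dlg}
\text{if}\quad\frac1{d_m}\sum_{j<m}(L_j-1)\Longrightarrow\mathcal L^\alpha_1,\quad\text{then}\quad\Big(\frac{d_m}m\,G_{\flr{mt}}\Big)_{t\ge0}\Longrightarrow H^\alpha .
\end{equation}

\begin{proof}[Proof of Propn.~\ref{p:forest} \textup{(b)}]
\emph{Step 1: the offspring law.} Let $\varphi(x)=\E(1-x)^L-1+x$. By (BP), $1-\gamma=\E[e^{-\theta D}(1-\gamma)^L]$. By dominated convergence,
\begin{equation}\label{e:phi}
\varphi(\gamma(\theta))=\E\big[(1-e^{-\theta D})(1-\gamma)^L\big]\sim\theta\,\E D .
\end{equation}
The function $\gamma$ is continuous and strictly increasing, and by Propn.~\ref{p:laplace} it is regularly varying with index $1/\alpha$. So $\varphi$ is regularly varying at $0$ with index $\alpha$, and $d_m=1/\gamma(1/(m\E D))$ satisfies $m\varphi(1/d_m)\to1$. For $x>0$ it follows that
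\[
\E\exp\Big(-\frac x{d_m}\sum_{j<m}(L_j-1)\Big)=\Big(1+e^{x/d_m}\varphi\big(1-e^{-x/d_m}\big)\Big)^m\longrightarrow\exp(x^\alpha).
\]
This gives the hypothesis of \eqref{e:dlg}. (After tilting by $e^{-y}$ the moment generating functions converge near $0$. So the untilted laws converge vaguely, and their limit is a probability measure.) Taking $m=\flr{n/\E D}$ and using \eqref{e:gamma}, we obtain
\begin{equation}\label{e:G}
\big(\mu\,G_{\flr{nt/\E D}}/a_n\big)_{t\ge0}\Longrightarrow H^\alpha .
\end{equation}

\emph{Step 2: the time change.} Let $t_j=\min I_{v(j)}$. Each time before $t_j$ is in the block of some $v(i)$ with $i<j$. Among these blocks, only those of the $G_j$ strict ancestors of $v(j)$ extend beyond $t_j$. Thus for every $K$ and all $j\le m$,
\[
0\le\sum_{i<j}D_i-t_j\le K\max_{i\le m}G_i+\sum_{i<m}D_i\Ind{D_i>K}.
\]
By \eqref{e:dlg}, $\max_{i\le m}G_i=o(m)$ in probability. Applying the law of large numbers and letting $K\to\infty$, we get $\max_{j\le m}|t_j-j\,\E D|=o(m)$ in probability.

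Let $t_j\le t<t_{j+1}$. Every interval $I_v$ which contains $t$ contains $t_j$, and the interval of every strict ancestor of $v(j+1)$ contains $t$. Hence $G_{j+1}-1\le\Gamma_t\le G_j$. Since $H^\alpha$ is continuous, \eqref{e:G} now gives $(\mu\Gamma_{\flr{nt}}/a_n)_{t\ge0}\Longrightarrow H^\alpha$.
\end{proof}

\section{From independent excursions to the quenched walk}\label{s:quenched}

Fix $\nu\in(1/p,1)$ and run $k=\lceil n^\nu\rceil$ excursions of $\tilde X$ on $\T$. Concatenate the excursions in the subtrees $\T^{(v)}$, $v\in\Lambda_\ell$, in the order of their occurrence, measuring heights from $v$. Then append infinitely many independent $\P^{a_0}$-excursions, and call the resulting sequence of heights $Z^n$. We let $\P_\T$ include this auxiliary randomness. By (BP), under $\P$ the sequence $Z^n$ has the law of $Z$.

\begin{ppn}\label{p:coupling}
\textup{(a)} For any sequence of measurable functions $F_n$ with values in $[0,1]$, we have $\E_\T F_n(Z^n)-\E F_n(Z)\to0$ a.s.

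\textup{(b)} For $\P^*$-a.e.\ $\T$ and every $K$, the following holds with $\P_\T$-probability tending to one. There is a function $s$ with $s(0)=0$ and increments in $\{0,1\}$ such that, for all $t\le t'\le Kn$,
\begin{gather}
0\le t-s(t)\le n^{(1+\nu)/2},\qquad\big||X_t|-Z^n_{s(t)}\big|\le2\ell,\label{e:close}\\
\Big|\operatorname{dist}(X_t,X_{t'})-|X_t|-|X_{t'}|+2\min_{t\le i\le t'}|X_i|\Big|\le2\ell.\label{e:dist}
\end{gather}
\end{ppn}

We first deduce the limit theorems. In both proofs the annealed statement follows from the quenched one by bounded convergence.

\begin{proof}[Proof of Thm.~\ref{t:exp}]
Let $f$ range over a countable convergence-determining family of Lipschitz functions from $\mathbb R$ to $[0,1]$. Put $\pi_t=(1-e^{-1/n})e^{-t/n}$ and $F_n(z)=\sum_t\pi_tf(z_t/a_n)$. By Propn.~\ref{p:coupling}~(a) and Propn.~\ref{p:forest}~(a), $\E_\T F_n(Z^n)\to\E f(\zeta)$ a.s.

Suppose \eqref{e:close} holds. After $o(n)$ times, each of weight at most $1/n$, are removed from $[0,Kn]$, the map $s$ is a bijection onto an initial segment of length $Kn-o(n)$. Also $\pi_{s(t)}/\pi_t\to1$ uniformly. Hence $|F_n(|X|)-F_n(Z^n)|\le2e^{-K}+o(1)$. Since $K$ is arbitrary, $\E_\T f(|X_{\flr{n\zeta}}|/a_n)=\E_\T F_n(|X|)\to\E f(\zeta)$.
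\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:re}, sufficiency of \textup{(i$'$)}]
Apply Propn.~\ref{p:coupling}~(a) to $F_n(z)=F(z_{\flr{n\,\cdot}}/a_n)$, with $F$ in a countable convergence-determining family of continuous functions from $D[0,\infty)$ to $[0,1]$. By Propn.~\ref{p:forest}~(b), for a.e.\ $\T$ we have $Z^n_{\flr{n\,\cdot}}/a_n\Longrightarrow H^\alpha$ under $\P_\T$. As $H^\alpha$ is continuous, \eqref{e:close} gives \eqref{e:main}.

For the range, pass to a Skorokhod representation, and match $X_{\flr{nt}}$ with the point $t\in[0,1]$ of the coded tree. By \eqref{e:dist} this correspondence has distortion at most $2\ell/a_n+4\sup_{t\le1}\big||X_{\flr{nt}}|/a_n-H^\alpha_t\big|$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Propn.~\ref{p:coupling}]
(a) Run two conditionally independent walks on $\T$, with independent auxiliary excursions. Let $F,F'$ be the two resulting values of $F_n(Z^n)$, so that $\operatorname{Var}(\E_\T F)=\operatorname{Cov}(F,F')$. Let $\mathcal G$ be generated by the lists of children and both stacks of the vertices at levels less than $\ell$. By (BP), each of $F$ and $F'$ is independent of $\mathcal G$.

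The set of vertices of level $\ell$ which a walk visits in its $k$ excursions is $\mathcal G$-measurable. When the sets of the two walks are disjoint, $F$ and $F'$ are conditionally independent given $\mathcal G$, since they are then built from disjoint families of subtrees. Therefore
\[
\operatorname{Var}(\E_\T F)\le\P(\text{the two sets meet})\le\E\sum_{|v|=\ell}\min(1,kC_v)^2\le Ck^pr^\ell .
\]
This is summable in $n$, and (a) follows.

(b) Consider the following three events for the first $k$ excursions.
\begin{enumerate}
\item[1.] \emph{Their total length exceeds $(K+3)n$.} The complement has $\P_\T$-probability at most $e^{K+3}(1-\beta(1/n))^k$. This tends to $0$ by Propn.~\ref{p:laplace}~(d), since $\nu>1/p$.
\item[2.] \emph{There is no $\ell$-gap at any level $\le n^2$.} By Lem.~\ref{l:spine}~(b) the $\P$-probabilities of the complements are summable. So their $\P_\T$-probabilities tend to $0$ a.s.
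\item[3.] \emph{The time spent at levels less than $2\ell$ is at most $n^{(1+\nu)/2}$.} The $\P_\T$-mean of this time is at most $2k\sum_{|v|\le2\ell}C_v$, which is $O(k\ell)$ a.s.\ by \eqref{e:levels}. So Markov's inequality applies.
\end{enumerate}
Suppose that all three events occur and that $n$ is large. Erasing loops removes at most $2k\le2n$ steps, so the $k$ excursions cover $X$ up to time $Kn$. The erasure does not affect the excursions in $\T^{(v)}$, $v\in\Lambda_\ell$. Call a time of $X$ \emph{kept} if it belongs to one of these excursions, and let $s(t)$ be the number of kept times before $t$.

By event 2, every visited vertex of level $2\ell$ lies in $\T^{(v)}$ for some $v\in\Lambda_\ell$. So all $v\in\Lambda_\ell$ have $|v|\le2\ell$, and $|X_t|<2\ell$ whenever $t$ is not kept. With event 3 this gives the first bound in \eqref{e:close}. If $t$ is kept, then $|X_t|-Z^n_{s(t)}=|v|$ for the corresponding $v\in\Lambda_\ell$. If $t$ is not kept, then an excursion of $Z^n$ starts at time $s(t)$, so $Z^n_{s(t)}=0$. This gives the second bound.

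Finally let $z$ be the last common ancestor of $X_t$ and $X_{t'}$, and let $m=\min_{t\le i\le t'}|X_i|\le|z|$. If $w\le z$ and $|w|>m$, then the walk leaves and re-enters $\T^{(w)}$ between times $t$ and $t'$, so $N_w\ge2$. Since $z$ is not an $\ell$-gap, $|z|-m<\ell$. This is \eqref{e:dist}.
\end{proof}

\section{Necessity of regular variation}\label{s:nec}

In this section we assume only (H1) and (H2). We use the following elementary form of the convergence of types. Suppose that $U_n\ge0$, $c_n>0$, and that $U_n$ and $c_nU_n$ converge in law to finite limits, neither of which is a.s.\ zero. Then $c_n$ converges in $(0,\infty)$. Indeed, $0$ and $\infty$ cannot be limit points, and two distinct limit points would make a non-zero law invariant under a dilation.

The first lemma is Lamperti's argument \cite{La}.

\begin{lem}\label{l:lamperti}
Suppose that $|X_{\flr{n\,\cdot}}|/b_n\Longrightarrow Y$ is a scaling limit, under $\P^*$ or under $\P_\T$ for an infinite tree $\T$. Then $Y$ is continuous, and $(b_n)$ is regularly varying with an index $\lambda>0$.
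\end{lem}

\begin{proof}
Let $X^*(x)=\max_{t\le x}|X_t|$ and $Y^*_t=\sup_{s\le t}Y_s$. Since $X^*(n)\to\infty$ a.s., tightness forces $b_n\to\infty$. So $Y$ is continuous, with $Y_0=0$. For $c,t>0$ we have
\[
X^*(cnt)/b_n\Longrightarrow Y^*_{ct},\qquad X^*(cnt)/b_{\flr{cn}}\Longrightarrow Y^*_t .
\]
For large $t$ neither limit is a.s.\ zero, so $b_{\flr{cn}}/b_n$ converges in $(0,\infty)$. As $c$ is arbitrary, $(b_n)$ is regularly varying with some index $\lambda$ \cite[Thm.~1.9.5]{BGT}. Then $Y^*_{ct}$ has the law of $c^\lambda Y^*_t$ for all $c,t$, and letting $c\downarrow0$ shows that $\lambda>0$.
\end{proof}

The second lemma shows that polynomial displacement requires a moment.

\begin{lem}\label{l:slow}
Suppose that \textup{(H3)} fails. For every integer $K\ge1$ there is a deterministic sequence $h_i\to\infty$ such that $\P_\T(\max_{t\le h_i^K}|X_t|\ge h_i)\to0$, $\P^*$-a.s.
\end{lem}

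\begin{proof}
Let $\kappa_h(\T)$ be the $\P_\T$-probability that an excursion of $\tilde X$ reaches level $h$, and let $q_h=\E\kappa_h>0$. As in \eqref{e:rec},
\[
\kappa_{h+1}=\frac{B_h}{1+B_h},\qquad B_h=\sum_{|v|=1}\omega_v\kappa_h(\T^{(v)}).
\]
By \eqref{e:stat}, $q_h-q_{h+1}=\E f(B_h)$, where $f(y)=y^2/(1+y)$ is convex and increasing.

By irreducibility, an excursion started from any type has positive probability of descending directly to a vertex of any prescribed type, whose subtree is then unexplored. So there is $c_0>0$ with $\E^b\kappa_h\ge c_0q_h$ for all $b$ and $h$. Jensen's inequality, conditionally on the first level, gives
\[
q_{h+1}\le q_h\big(1-m(q_h)\big),\qquad m(x)=\E f(c_0xS)/x .
\]
The function $m$ is nondecreasing and $(q_h)$ is nonincreasing, so $q_h\le\exp(-h\,m(q_h))$.

Suppose that $q_h\ge h^{-K-1}$ for all large $h$. Since $f(y)\ge y/2$ for $y\ge1$, we get
\[
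\frac{c_0}2\,\E\big[S;\,S\ge h^{K+1}/c_0\big]\le m(h^{-K-1})\le m(q_h)\le\frac{(K+1)\log h}h
\]
for all large $h$. Then $\E S^p<\infty$ for $1<p<1+1/(K+1)$, contrary to assumption.

So there are $h_i\ge2^i$ with $q_{h_i}<h_i^{-K-1}$. Then $\sum_ih_i^Kq_{h_i}<\infty$, and $h_i^K\kappa_{h_i}\to0$ a.s. Between successive visits to $o$, the walk $X$ reaches level $h$ with probability $\kappa_h(1+S)/S$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:re}, necessity of \textup{(i$'$)}]
Let $\mathbf P$ be either $\P^*$, or $\P_\T$ for an infinite tree $\T$ outside the exceptional null sets of Lem.~\ref{l:slow} (if (H3) fails) or of Thm.~\ref{t:exp} (if it holds). Suppose that $|X_{\flr{n\,\cdot}}|/b_n\Longrightarrow Y$ is a scaling limit under $\mathbf P$.

By Lem.~\ref{l:lamperti}, $b_n=n^{\lambda+o(1)}$ with $\lambda>0$. There are $t,\eta>0$ with $\mathbf P(X^*(nt)>\eta b_n)\ge\eta$ for all large $n$. Fix an integer $K>1/\lambda$ and take $n=\flr{h^K/t}$. We get $\mathbf P(X^*(h^K)\ge h)\ge\eta$ for all large $h$. By Lem.~\ref{l:slow}, with bounded convergence if $\mathbf P=\P^*$, (H3) must hold.

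Now $|X_{\flr{n\zeta}}|/b_n\Longrightarrow Y_\zeta$, which is not a.s.\ zero because $Y$ is continuous. Comparing with Thm.~\ref{t:exp}, we see that $b_n/a_n$ converges in $(0,\infty)$. Hence the sequence $\psi^{-1}(2/n)=2a_n/n$ is regularly varying. Being monotone, $\psi^{-1}$ is then regularly varying at $0$. Its index is in $[1/2,1/p]$ by Propn.~\ref{p:laplace}~(b) and (c), so $\psi$ is regularly varying too. This proves (i$'$), and also the last assertion of the theorem.
\end{proof}

\section{Appendix: the martingale limit and the function $\psi$}\label{s:appx}

\subsection{Moments of the martingale limit}\label{ss:W}

\begin{proof}[Proof of Lem.~\ref{l:W}]
Apply \eqref{e:vbe} to $U=\mathfrak W_1-\mathfrak W_0$. It gives $\E|\mathfrak W_{j+1}-\mathfrak W_j|^p\le Cr^j$. So $\mathfrak W_j\to W$ in $L^p$, and $\E^aW=u_a$. The recursion for $W$ follows by decomposing $\mathfrak W_j$ at the first level. When level $j$ is non-empty, the conditional probability of $\{W>0\}$ given the first $j$ levels is at least $\min_a\P^a(W>0)>0$. By L\'evy's zero--one law, $W>0$ a.s.\ on survival.
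\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:re} \textup{(a)}]
Under (H1)--(H3), monotone convergence gives $\psi(x)/x^2\to\E W^2\in(0,\infty]$ as $x\downarrow0$. Hence
\begin{equation}\label{e:diff}
a_n^2/n\longrightarrow1/(2\,\E W^2).
\end{equation}
If $\E S^2<\infty$ and $M_2$ has eigenvalue less than $1$, we may take $p=2$. Then $\E W^2<\infty$ by Lem.~\ref{l:W}, and Thm.~\ref{t:re} with $\alpha=2$ gives the stated limit.

Conversely, suppose that $b_n=\sqrt n$ gives a scaling limit. By Thm.~\ref{t:re} and \eqref{e:diff}, (H3) holds and $\E W^2<\infty$. Then $\E\mathfrak W_1^2<\infty$, so $\E S^2<\infty$ and $M_2$ is finite. The positive vector $x=(\E^aW^2)_a$ satisfies
\begin{equation}\label{e:second}
x=M_2x+z,\qquad z_a=\E^a\sum_{|v|=|w|=1,\,v\ne w}\omega_v\omega_wu_{\chi_v}u_{\chi_w}.
\end{equation}
Here $z\ge0$, and $z\ne0$ because the tree is supercritical. Pairing \eqref{e:second} with the positive left eigenvector of $M_2$ shows that its eigenvalue is less than $1$.
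\end{proof}

\subsection{Asymptotics of $\psi$}

We use Karamata's theorem for Stieltjes transforms \cite[Thm.~1.7.4]{BGT}. Let $F$ be nondecreasing on $[0,\infty)$ with $F(0)=0$, let $j\in\{1,2\}$ and let $0\le\eta<1$. Then $F$ is regularly varying at infinity with index $\eta$ if and only if the left-hand side below is, and in that case
\begin{equation}\label{e:karamata}
\int_0^\infty\frac{dF(w)}{(1+w/y)^j}\sim\Gamma(j-\eta)\Gamma(1+\eta)F(y),\qquad y\to\infty.
\end{equation}

\begin{lem}\label{l:psi}
For $\rw_\rho$, suppose that \textup{(H3)} holds and $\E\xi^2=\infty$. Then as $x\downarrow0$, with $y=(\rho-1)/x$,
\[
\psi(x)\sim\frac{\rho-1}{\rho\,y^2}\int_0^\infty\frac{dV(w)}{1+w/y}.
\]
\end{lem}

\begin{proof}
Here $R=\rho/(\rho-1)$. Let $f_R(z)=z-k_R(z)=Rz^2/(1+Rz)$. The right-hand side equals $\psi_1(x)=\E f_R(x\xi/\rho)$, and $\psi_1(x)/x^2\to\infty$ since $\E\xi^2=\infty$. By Lem.~\ref{l:D}, $\psi(x)=\E\Delta((y_v))$ with $y_v=xW_v/\rho$, $|v|=1$. Given the first level, the $y_v$ are independent and their means add up to $x\xi/\rho$.

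With $z_v=\sum_{w\ne v}y_w$ we have
\[
\Delta((y_v))=\sum_v\frac{y_v}{1+Ry_v}\cdot\frac{Rz_v}{1+Ry_v+Rz_v}\le\sum_vy_v\,\frac{Rz_v}{1+Rz_v}.
\]
Conditional independence and Jensen's inequality give $\psi(x)\le\psi_1(x)$.

For the lower bound fix $\eta\in(0,1)$, choose $K$ with $\E^a\min(W,K)\ge(1-\eta)u_a$ for all $a$, and put $y'_v=x\min(W_v,K)/\rho$. By \eqref{e:deriv}, $\Delta$ is nondecreasing in each variable, so
\[
\Delta((y_v))\ge\Delta((y'_v))=f_R\Big(\sum_vy'_v\Big)-\sum_vf_R(y'_v).
\]
The last sum has mean at most $CK^2x^2$. The function $f_R$ is convex and increasing, with $f_R((1-\eta)z)\ge(1-\eta)^2f_R(z)$. So Jensen's inequality gives $\psi(x)\ge(1-\eta)^2\psi_1(x)-CK^2x^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main} and Cor.~\ref{c:clt}]
The variables $\xi$, $S$ and the number of children of $o$ are comparable up to constant factors. Condition (i) gives $\E\xi^p\le C+C\sum_j2^{j(p-2)}V(2^{j+1})<\infty$ for $1<p<\alpha$. So both (i) and (i$'$) imply (H3). By Thm.~\ref{t:re}, it remains to show under (H3) that (i) and (i$'$) are equivalent, with the same $\alpha$, and to evaluate \eqref{e:an}.

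Suppose $\E\xi^2<\infty$. Since $M_2=M_1/\rho$, we may take $p=2$, so $\E W^2<\infty$. Both conditions then hold with $\alpha=2$. Pairing \eqref{e:second} with $g$ gives $\E W^2=\sigma^{-2}$, and \eqref{e:diff} gives \eqref{e:sigma}.

Suppose $\E\xi^2=\infty$. Recall that the index in (i$'$) necessarily lies in $(1,2]$. The equivalence follows from Lem.~\ref{l:psi} and \eqref{e:karamata} with $j=1$ and $\eta=2-\alpha$, which also give
\[
\psi\Big(\frac{\rho-1}y\Big)\sim\frac{\rho-1}\rho\,\Gamma(\alpha-1)\Gamma(3-\alpha)\,\frac{V(y)}{y^2}.
\]
As $V(y)/y^2$ is regularly varying with index $-\alpha$, the left-hand side equals $2/n$ at a point
\[
y\sim y_n\Big(\frac{(\rho-1)\Gamma(\alpha-1)\Gamma(3-\alpha)}{2\rho}\Big)^{1/\alpha}.
\]
Then \eqref{e:an} reads $a_n=n(\rho-1)/(2y)$, which gives \eqref{e:an.stable}.

The diffusive statement in Cor.~\ref{c:clt} is now a case of Cor.~\ref{c:re}~(a). For the remaining statement, every scaling limit is a multiple of $H^\alpha$ by Thm.~\ref{t:re}. By self-similarity this is a multiple of reflected Brownian motion exactly when $\alpha=2$.
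\end{proof}

\begin{rmk}
Take one type, with offspring tail asymptotic to $y^{-\alpha}l(y)$, where $1<\alpha<2$ and $l$ is slowly varying. Then \eqref{e:phi} gives $\varphi\sim\mu\psi$, and $\mu=\rho^2/(\rho-1)^2$ by \cite[\S3]{AR}. So
\[
\varphi(x)\sim C_0\,|\Gamma(1-\alpha)|\,x^\alpha l(1/x),\qquad C_0=\Gamma(1+\alpha)\,\rho\,(\rho-1)^{-1-\alpha}.
\]
The preprint \cite{QX} states a different expression for $C_0$, and hence for the constant in \eqref{e:an.stable}. The two expressions agree at $\alpha=2$. No result of \cite{QX} is used here.
\end{rmk}

\begin{proof}[Proof of Cor.~\ref{c:re} \textup{(b)}]
Let $h_a(x)=\E^a[W^2/(1+xW)^2]$ and $h=\sum_ag_ah_a$. Since $R$ and $W$ are independent given $\chi_o$, integrating $-\partial_sk_s(xW)$ over $s\in[R-1,R]$ gives
\begin{equation}\label{e:psi.h}
\psi(x)=x^2\sum_ag_a\,\E^a\int_{R-1}^Rh_a(sx)\,ds .
\end{equation}

In the first case, \eqref{e:karamata} with $j=2$ and $\eta=0$ shows that $h(x)\sim\E[W^2;W\le1/x]$ is slowly varying at $0$. All the $h_a$ are nonincreasing, so for fixed $s>0$ we have $g_a|h_a(sx)-h_a(x)|\le|h(sx)-h(x)|=o(h(x))$. By monotonicity and Potter's bounds \cite[Thm.~1.5.6]{BGT}, $h(sx)\le C(1+s^{-1/2})h(x)$ for all $s>0$ and all small $x$. The integral of $1+s^{-1/2}$ over $[R-1,R]$ is at most $3$. Dominated convergence in \eqref{e:psi.h} gives $\psi(x)\sim x^2h(x)$.

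In the second case $\E^a[W^2;W\le y]\sim c_a\alpha y^{2-\alpha}/(2-\alpha)$. So \eqref{e:karamata} with $j=2$ gives $h_a(x)\sim c_a\Gamma(1+\alpha)\Gamma(2-\alpha)x^{\alpha-2}$ as $x\downarrow0$. Since $h_a(x)\le x^{-2}$, we also have $h_a(x)\le Cx^{\alpha-2}$ for all $x>0$. Finally
\[
\int_{R-1}^Rs^{\alpha-2}\,ds=\frac{R^{\alpha-1}-(R-1)^{\alpha-1}}{\alpha-1}\le\frac1{\alpha-1},
\]
and dominated convergence in \eqref{e:psi.h} gives the stated formula.
\end{proof}

\end{document}
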